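\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}
\def\dom{\mathcal O}\def\F{\mathcal F}\def\G{\mathcal G}
\def\d{\,\mathrm d}\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Pointwise estimates, local and global controllability for backward SPDEs with quadratic and superlinear terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove local null controllability, with bounded controls, for backward stochastic heat equations whose nonlinearity depends on the state $y$, its gradient and the martingale integrand $Y$, with at most quadratic growth in $(\nabla y,Y)$. This answers questions of Hern\'andez-Santamar\'ia, Le Balc'h and Peralta, and the exponent two in $Y$ is optimal. Our estimate of the radius of controllability also gives global controllability under the logarithmic growth conditions known for deterministic equations. For odd nonlinearities, random controls achieve more. The equation with $\pm y\log^\gamma(1+|y|)$ is globally null controllable in any time for all $\gamma<2$. For an absorption term, this property holds exactly when the Keller--Osserman condition fails.
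\end{abstract}

{\small\tableofcontents}

\section{Introduction}
\subsection{Notation and main results}

Backward stochastic partial differential equations are the adjoint equations of stochastic control and filtering. Their own controllability is well understood for linear and globally Lipschitz drifts. Much less is known beyond that class, because the compactness used in the deterministic theory is lost.

Let $W$ be a real Brownian motion on $(\Omega,\F,\P)$, with augmented natural filtration $\mathbb F=\{\F_t\}$. Let $\dom\subset\R^d$ be a bounded connected open set of class $C^2$, and let $\chi$ be the indicator of a nonempty open set $\dom_0\subset\dom$. We study
\begin{equation}\label{eq}
\begin{cases}
\d y=-\big(\Delta y+f(\omega,t,x,y,Z)+\chi h\big)\d t+Y\d W&\text{in }(0,T)\times\dom,\\
y=0&\text{on }(0,T)\times\partial\dom,\\
y(T)=y_T&\text{in }\dom,
\end{cases}
\end{equation}
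where $Z=(\nabla y,Y)$ and $y_T$ is $\F_T$-measurable. Coefficients, controls and $f$ are progressively measurable, and we omit the variables $(\omega,t,x)$.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\dom)$, and $\|\cdot\|_p$ for the $L^p$-norm in all the variables on which a field depends, including $\omega$. We put $\E_t=\E(\cdot\mid\F_t)$ and $\rho(x)=\operatorname{dist}(x,\partial\dom)$. The Dirichlet heat semigroup is $e^{t\Delta}$. The heat semigroup of $\R^d$, acting on functions extended by zero, is $P_t$.

\begin{defi}
A \emph{solution with source $G$} is a pair
\[
y\in L^2_{\mathbb F}(\Omega;C([0,T];L^2(\dom)))\cap L^2_{\mathbb F}(0,T;H^1_0(\dom)),\qquad Y\in L^2_{\mathbb F}(0,T;L^2(\dom)),
\]
satisfying $\d y=-(\Delta y+G)\d t+Y\d W$ against test functions in $H^1_0\cap L^\infty$. We require that $\|G\|_2<\infty$ or $\|G\|_1+\|y\|_\infty<\infty$. For \eqref{eq}, $G=f(y,Z)+\chi h$.

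System \eqref{eq} is \emph{globally null controllable} if for every bounded $y_T$ there are a bounded $h$ and a solution with $y$ bounded and $y(0)=0$ a.s. It is \emph{locally null controllable} if this holds whenever $\|y_T\|_\infty$ is small enough.
\end{defi}

Linear terms will be written $\alpha y+B\cdot\nabla y+\beta Y$, with
\begin{equation}\label{H}
|\alpha|\le a,\qquad |(B,\beta)|\le b,\qquad \lambda:=1+2a+4b^2.\tag{H}
\end{equation}
For Lipschitz $f$ and square integrable data, existence and uniqueness are classical (see \cite{HP,QT}). Our starting point is a pointwise form of the energy inequality.

\begin{theo}\label{t:est}
Assume \eqref{H}, and let $(y,Y)$ be a solution with source $\alpha y+B\cdot\nabla y+\beta Y+F$, where $\|F\|_2<\infty$. For every $t$, almost everywhere in $\Omega\times\R^d$,
\begin{equation}\label{pw0}
y(t)^2+\frac12\E_t\int_t^TP_{s-t}|Z(s)|^2\d s\le e^{\lambda(T-t)}\E_t\Big[P_{T-t}y_T^2+\int_t^TP_{s-t}F(s)^2\d s\Big].
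\end{equation}
With $N_p=e^{\lambda T/2}\big(\|y_T\|_p+(\int_0^T\|F(t)\|_p^2\d t)^{1/2}\big)$, it follows that
\[
\big\|\esssup_t|y|\big\|_p\le C_{p,d}N_p\quad(2<p\le\infty),\qquad
\Big\|\Big(\int_0^T\|Z\|^2\d t\Big)^{1/2}\Big\|_p\le C_\dom\sqrt p\,N_p\quad(2\le p<\infty).
\]
\end{theo}

Compared with \cite[Theorems 1.3 and 1.4]{HLP}, the supremum in time is inside the spatial norm, $F$ is only square integrable in time, and $\int_0^T\|Y\|^2\d t$ has an exponential moment for bounded data. Related estimates appear in \cite{QT,LvN}, and we regard Theorem~\ref{t:est} as a tool. Its proof also tolerates quadratic terms.

For our main result, let $R>0$, $\kappa\ge1$ and $L\ge0$, and assume that for $|y|,|y'|\le R$ and $z,z'\in\R^{d+1}$,
\begin{align}
|f(y,z)|&\le\kappa^{3/2}|y|+\kappa^{1/2}|z|+R^{-1}|z|^2,\tag{F1}\label{F1}\\
|f(y,z)-f(y',z')|&\le\Big(L+\frac{|z|^2+|z'|^2}{R^2}\Big)|y-y'|+\Big(L+\frac{|z|+|z'|}{R}\Big)|z-z'|.\tag{F2}\label{F2}
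\end{align}

\begin{theo}\label{t:main}
There is $C_*=C_*(\dom,\dom_0)$ with the following property. Assume \eqref{F1}, \eqref{F2} and $\kappa\ge1/T$. If $\|y_T\|_\infty\le Re^{-C_*\kappa}$, there are a control $h$ and a solution of \eqref{eq} such that
\[
y(0)=0\quad\text{a.s.},\qquad \|h\|_\infty+\|y\|_\infty\le e^{C_*\kappa}\|y_T\|_\infty .
\]
This solution satisfies $\|y\|_\infty\le R/100$, and for this control it is the only one that does.
\end{theo}

Neither the radius nor the cost depends on $L$. This is what allows global results under growth conditions on $f$ itself.

\subsection{Applications}

Linear null controllability in $L^2$ is due to \cite{BRT,TZ}; see \cite{Liu,BBEM} for rougher coefficients. Globally Lipschitz nonlinearities are treated, also in $L^2$, in \cite{HLP23,ZXL}. The closest work is \cite{HLP}. It proves controllability in $L^p$ when $\beta=0$ (Proposition 1.9 there) and local controllability for smooth $f=f(y)$ (Theorem 1.11). The term $\beta Y$ and nonlinear dependence on $Y$ are left open in its Remarks 1.12 and 1.13. The next two statements settle both points.

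\begin{proposition}\label{p:lin}
Let $f=\alpha y+B\cdot\nabla y+\beta Y$ satisfy \eqref{H}, and let $2\le p\le\infty$. Every $y_T\in L^p(\Omega;L^2(\dom))$ is steered to $y(0)=0$ by a control with
\[
\|h\|_p\le e^{C(1+1/T+a^{2/3}+b^2)}\|y_T\|_{L^p(\Omega;L^2(\dom))},\qquad C=C(\dom,\dom_0).
\]
\end{proposition}

\begin{cor}\label{c:loc}
Suppose that $f(0,0)=0$ and that, for some $K\ge1$ and all $|y|,|y'|\le1$,
\[
|f(y,z)-f(y',z')|\le K(1+|z|^2+|z'|^2)|y-y'|+K(1+|z|+|z'|)|z-z'|.
\]
Then \eqref{eq} is locally null controllable for every $T>0$.
\end{cor}

The conclusion fails for $f=|Y|^r$ whenever $r>2$, even if $\dom_0=\dom$ (Proposition~\ref{p:sq}). We next remove the smallness of the data.

\begin{cor}\label{c:glob}
Suppose that \eqref{F2} holds for every $R$, with $L$ depending arbitrarily on $R$. Suppose also that for every $\eps>0$ there is $C_\eps$ such that
\[
|f(y,z)|\le(C_\eps+\eps\ell^{3/2})|y|+(C_\eps+\eps\ell^{1/2})|z|,\qquad \ell=\log(1+|y|+|z|).
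\]
Then \eqref{eq} is globally null controllable for every $T>0$.
\end{cor}

This is the growth condition of the deterministic theorems of \cite{FZ,DFGZ}, with $Y$ treated like a gradient. It covers $\alpha y+\beta Y+g(y)$ for every locally Lipschitz $g$ with $g(0)=0$ and $g(s)=o(|s|\log^{3/2}|s|)$.

For deterministic equations with growth $|s|\log^\gamma|s|$, counterexamples exist when $\gamma>2$ \cite{FZ}. As far as we know, small-time controllability for $3/2\le\gamma\le2$ is open in general; see \cite{LB} for large times under sign conditions. For backward SPDEs we can enter this range.

\begin{theo}\label{t:odd}
Let $f=\beta Y+g(y)$, where $\beta$ is bounded and $g\in C^2(\R)$ is odd with $sg''(s)=o(\log s)$ as $s\to\infty$. Then \eqref{eq} is globally null controllable for every $T>0$.
\end{theo}

\begin{theo}\label{t:KO}
Let $f=\alpha y+B\cdot\nabla y+\beta Y-g(y)$, with \eqref{H}. Assume that $g$ is odd and locally Lipschitz, and that $g(s)/s$ is positive and nondecreasing for $s>0$. Put $\Gamma(s)=\int_0^sg$. If
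\begin{equation}\label{KO}
\int_1^\infty\frac{\d s}{\sqrt{\Gamma(s)}}=\infty,
\end{equation}
then \eqref{eq} is globally null controllable for every $T>0$. The converse holds if $\dom_0$ is not dense in $\dom$.
\end{theo}

Thus $f=y\log^\gamma(1+|y|)$, whose solutions can blow up when $\gamma>1$, is controllable in every time for $0\le\gamma<2$. For $f=-y\log^\gamma(1+|y|)$ and nondense $\dom_0$, the exact range is $\gamma\le2$.

\begin{rmk}
The controls in the last two theorems are random even for deterministic data, so the deterministic problem is not solved here. We also do not settle the range $3/2\le\gamma\le2$ without oddness, or the case $f=+y\log^\gamma(1+|y|)$ with $\gamma\ge2$.
\end{rmk}

\subsection{Outline of the paper}

Section~\ref{s:est} proves Theorem~\ref{t:est}, and Section~\ref{s:wp} solves the quadratic equation. Section~\ref{s:con} contains the controllability results. As in \cite{FZ}, we linearize by difference quotients, act during a short time and apply Kakutani's theorem. To replace compactness, we use finite-dimensional spaces of controls, together with an observability inequality that is uniform with respect to the discretization of $\Omega$. For odd nonlinearities we reach two opposite, or nearly opposite, states and let the Brownian motion choose between them. Section~\ref{s:opt} contains the negative results.

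\section{Pointwise and $L^p$-estimates}\label{s:est}

We use It\^o's formula for spatial integrals of smooth functions of solutions. It is classical for square integrable sources. For bounded solutions with integrable sources, apply it to $e^{\eps\Delta}y$ and let $\eps\to0$. These regularizations are uniformly bounded and converge in the energy space, and their sources converge in $L^1$.

\begin{lemma}\label{l:pw}
Let $(y,Y)$ be a solution with source $G$. Suppose that $2yG\le\lambda y^2+\frac12|Z|^2+\Xi$, with $\lambda\ge0$ and $\Xi\ge0$ integrable. Then, for $t\le t'$,
\begin{equation}\label{pw}
y(t)^2+\frac12\E_t\int_t^{t'}P_{s-t}|Z(s)|^2\d s\le e^{\lambda(t'-t)}\E_t\Big[P_{t'-t}y(t')^2+\int_t^{t'}P_{s-t}\Xi(s)\d s\Big].
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\phi_0\in C_c^\infty(\R^d)$ and $\phi(s)=e^{\lambda(s-t)}P_{s-t}\phi_0$. Since $y^2\in W^{1,1}_0(\dom)$, we have $\int2y\nabla y\cdot\nabla\phi=-\int y^2\Delta\phi$. Hence
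\[
\d\int\phi y^2=\int\phi\,(\lambda y^2+2|\nabla y|^2+Y^2-2yG)\d s+2(\phi y,Y)\d W.
\]
The drift is at least $\int\phi(\frac12|Z|^2-\Xi)$. The last term is a martingale by the Burkholder--Davis--Gundy inequality. Integrate in time, apply $\E_t$, and let $\phi_0$ vary.
\end{proof}

By Young's inequality, the lemma applies with $\lambda=1+2a+4b^2$, and with either $\Xi=F^2$ or $\Xi=2|yF|$, whenever
\begin{equation}\label{growth}
|G|\le a|y|+b|Z|+|F|+|Z|^2\mathbf 1_{\{|y|\le1/8\}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:est}]
Inequality \eqref{pw0} is the case $\Xi=F^2$. It gives $y(t)^2\le e^{\lambda T}\E_t[\mathcal M(y_T^2)+\int_0^T\mathcal M(F^2)\d s]$, where $\mathcal M=\sup_sP_s$. The maximal inequalities of Doob and Hardy--Littlewood in $L^{p/2}$, with Minkowski's inequality, give the first bound.

Let $A_t=\int_0^t\|Z\|^2\d s$. Integration of \eqref{pw0} over $\R^d$ gives $\E_t(A_T-A_t)\le\E_tX$, where $X=2e^{\lambda T}(\|y_T\|^2+\int_0^T\|F\|^2\d s)$. By continuity this holds at stopping times. Garsia's inequality \cite[Chapter VI]{DM} then yields $\|A_T\|_{p/2}\le\frac p2\|X\|_{p/2}$, which is the second bound.
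\end{proof}

On an interval with right endpoint $t'$, we set
\[
\|G\|_*=\sup_t\Big\|\E_t\int_t^{t'}P_{s-t}|G(s)|\d s\Big\|_{L^\infty(\Omega\times\R^d)},\qquad [Z]=\big\||Z|^2\big\|_*^{1/2}.
\]
Then $\||Z||Z'|\|_*\le[Z][Z']$. On intervals of length at most one, integration over a neighbourhood of $\dom$ gives $\|G\|_1\le C_\dom\|G\|_*$.

\section{Local well-posedness of semilinear equations}\label{s:wp}

Quadratic backward SPDEs were studied in \cite{DC}. We need a version with stability. The existence proof adapts the contraction argument of \cite{Tev}.

\begin{proposition}\label{p:wp}
Assume \eqref{F2} with $R=1$, and $|f|\le a|y|+b|z|+|z|^2$ for $|y|\le1$. On an interval of length $S$, let the terminal value $\xi$ and the control $h$ satisfy
\[
\mu^2:=e^{\lambda S}(\|\xi\|_\infty^2+S\|h\|_\infty^2)\le10^{-4},\qquad\lambda=1+2a+4b^2.
\]
There is a unique solution with $\|y\|_\infty\le1/100$, and it satisfies $\|y\|_\infty\le\mu$ and $[Z]\le2\mu$. Two such solutions with the same $\xi$ satisfy
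\begin{equation}\label{stab}
\|y_1-y_2\|_2^2+\|Z_1-Z_2\|_2^2\le C(L,a,b,S,\dom)\|h_1-h_2\|_\infty .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Existence.} We first work on the last subinterval $[t'-\delta,t']$, with $\delta\le1$. For a given bounded source $G$, the solution is
\begin{equation}\label{mild}
y(t)=\E_t\Big[e^{(t'-t)\Delta}\xi+\int_t^{t'}e^{(s-t)\Delta}G(s)\d s\Big],
\end{equation}
so $\|y\|_\infty\le\|\xi\|_\infty+\|G\|_*$. If we only know that $\|G\|_*<\infty$, we truncate $G$. The corresponding solutions are uniformly bounded and their sources converge in $L^1$, so they converge in the energy space by It\^o's formula. Lemma~\ref{l:pw}, with $\lambda=0$ and $\Xi=2|yG|$, now gives
\[
\mathcal N(y,Y):=\max(\|y\|_\infty,[Z])\le2(\|\xi\|_\infty+\|G\|_*).
\]
On the complete ball $\mathcal N\le r:=1/20$ we have
\begin{align*}
\|f(y,Z)+\chi h\|_*&\le r^2+O(\sqrt\delta),\\
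\|f(y,Z)-f(y',Z')\|_*&\le\big(2r^2+2r+O(\sqrt\delta)\big)\,\mathcal N(y-y',Y-Y').
\end{align*}
For small $\delta$, the Picard map is therefore a contraction of this ball, for every terminal value bounded by $1/100$. Its fixed point satisfies \eqref{growth}, so \eqref{pw} gives $|y|\le\mu\le1/100$. We can thus continue with the same $\delta$, each time applying \eqref{pw} up to $t'$. The bound on $[Z]$ also follows from \eqref{pw}.

\emph{Uniqueness and stability.} Let $|y_i|\le1/100$. Put $w=y_1-y_2$, $Q=|Z_1|^2+|Z_2|^2$ and $\Phi(y_1,y_2)=w^2(1+300(y_1^2+y_2^2))$. For $\zeta\in\R^2$ and $v=\zeta_1-\zeta_2$,
\[
\Phi''(\zeta,\zeta)\ge2v^2+2400\,wv(y_1\zeta_1+y_2\zeta_2)+600w^2|\zeta|^2\ge v^2+300w^2|\zeta|^2.
\]
The second order terms in It\^o's formula for $\int\Phi$ are therefore at least $\frac12|Z_1-Z_2|^2+150w^2Q$. The sources satisfy $|G_i|\le C+2|Z_i|^2$. By \eqref{F2},
\begin{align*}
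\nabla\Phi\cdot(G_1,G_2)&\le4|w|\big[(L+Q)|w|+(L+2\sqrt Q)|Z_1-Z_2|+|h_1-h_2|\big]+w^2(C+12Q)\\
&\le Cw^2+144w^2Q+\tfrac14|Z_1-Z_2|^2+|h_1-h_2|.
\end{align*}
Gr\"onwall's lemma gives \eqref{stab}, and in particular uniqueness.
\end{proof}

Uniqueness implies a property that we call \emph{locality}. The solution after time $t$ depends only on the control after time $t$. Moreover, if $(A_i)$ is an $\F_t$-measurable partition, the control $\sum\mathbf 1_{A_i}h_i$ produces there the solution $\sum\mathbf 1_{A_i}y_i$.

\section{Applications to controllability}\label{s:con}

For use in Theorem~\ref{t:odd}, we prove Theorem~\ref{t:main} under a weaker condition than \eqref{F1}. Let $V(t,x)$ be a deterministic Lipschitz function, and let $a_\kappa$ be as follows:
\begin{equation}\label{V}
|V|+|\nabla V|\le\kappa^2,\qquad|\partial_tV|\le\kappa^3,\qquad a_\kappa(x):=\kappa^{3/2}+\min(\kappa^2,1/\rho(x)).
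\end{equation}
We will only assume that, for $|y|\le R$,
\begin{equation}\label{F1'}
|f(y,z)-Vy|\le a_\kappa(x)|y|+\kappa^{1/2}|z|+R^{-1}|z|^2.\tag{F1$'$}
\end{equation}
This condition is preserved when $\kappa$ increases. Unless stated otherwise, constants in Sections~\ref{s:obs}--\ref{s:non} depend only on $\dom$ and $\dom_0$.

\subsection{Technical lemmas}\label{s:obs}

Consider an interval of length $S=1/\kappa$, translated to $[0,S]$. The initial $\sigma$-algebra $\F_0$ need no longer be trivial. We only use that it is countably generated up to null sets and independent of the later increments of $W$. These properties persist under $\P(\cdot\mid A)$ for $A\in\F_0$.

Fix a ball $\dom_1\Subset\dom_0$. By \cite[Lemma 1.1]{FI}, there is $\psi\in C^2(\overline\dom)$ that is positive in $\dom$, vanishes on $\partial\dom$, and has no critical point in $\overline\dom\setminus\dom_1$. For $\nu,\sigma\ge1$, put
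\[
\varphi=e^{2\nu\|\psi\|_\infty}-e^{\nu\psi},\qquad\tau=\frac\sigma t+\frac\sigma{S-t},\qquad\theta=e^{-\tau\varphi},\qquad\Lambda=\tau^3+\min(\tau^4,\tau\rho^{-2}).
\]
Then $\tau\ge4\sigma\kappa$, $|\tau'|\le\tau^2/\sigma$ and $|\tau''|\le2\tau^3/\sigma^2$.

The next lemma is a conditional version of the Carleman estimates of \cite{TZ,Liu,BBEM}. Deterministic estimates are also transferred to stochastic equations in \cite{Liu,LW}. The gain for Lipschitz potentials is known; see \cite{ZZ}.

\begin{lemma}\label{l:car}
There are $\nu,\sigma_0,C$ such that the following holds for $\sigma\ge\sigma_0$. Let
\[
\d p=(\Delta p+Vp+F_0+\dv F)\d t+F_1\d W,
\]
with Dirichlet conditions and square integrable data. For any $\sigma$-algebra $\G\subset\F$, the field $\tilde p=\E(p\mid\G)$ satisfies
\[
\E\iint\theta^2\Lambda\tilde p^2\le C\,\E\iint\theta^2\big(\chi\tau^3\tilde p^2+F_0^2+\tau^2|F|^2+\tau^2F_1^2\big).
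\]
\end{lemma}

\begin{proof}
\emph{Step 1. The deterministic case with $F=0$ and $F_1=0$.} We follow the computation of \cite{FI}. By density, we may assume $p(0)\in H_0^1$. Set $w=\theta p$, $\gamma=2\nu^2e^{\nu\psi}|\nabla\psi|^2$ and $c=\tau^2|\nabla\varphi|^2+V-\tau'\varphi$. Then $M_1w+M_2w=\theta F_0+\tau(\Delta\varphi+\gamma)w$, where
\[
M_1w=-\Delta w-cw,\qquad M_2w=w_t-2\tau\nabla\varphi\cdot\nabla w+\tau\gamma w.
\]
Integrate by parts and drop the boundary term $\tau\,\partial_n\varphi\,|\partial_nw|^2\ge0$. This gives
\begin{align*}
\iint M_1w\,M_2w\ge{}&\iint\tau\big[(\Delta\varphi+\gamma)|\nabla w|^2-2\varphi''(\nabla w,\nabla w)+w\nabla\gamma\cdot\nabla w\big]\\
&+\iint\big[\tfrac12c_t-\tau\dv(c\nabla\varphi)-\tau\gamma c\big]w^2.
\end{align*}
By \eqref{V}, the last bracket equals
\[
-\tau^3\big[2\varphi''(\nabla\varphi,\nabla\varphi)+(\Delta\varphi+\gamma)|\nabla\varphi|^2\big]+O_\nu(\tau^3/\sigma).
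\]
We have $\Delta\varphi+\gamma=e^{\nu\psi}(\nu^2|\nabla\psi|^2+O(\nu))$ and $-\varphi''=e^{\nu\psi}(\nu^2\nabla\psi\otimes\nabla\psi+O(\nu))$. For a fixed large $\nu$, the leading terms in $\nabla w$ and in $w$ are thus positive definite outside $\dom_1$. For large $\sigma$ we obtain
\[
\iint\big(|M_1w|^2+\tau|\nabla w|^2+\tau^3w^2\big)\le C\iint\theta^2F_0^2+C\iint_{\dom_1}\big(\tau|\nabla w|^2+\tau^3w^2\big).
\]
Let $\zeta\in C_c^\infty(\dom_0)$ equal one on $\dom_1$. Multiplying $M_1w$ by $\tau\zeta^2w$ bounds the local gradient term by $\eps\iint|M_1w|^2+C_\eps\iint\chi\tau^3w^2$. Hardy's inequality $\|w/\rho\|\le C\|\nabla w\|$ completes this step.

\emph{Step 2. The general case.} By density, assume that $F$ and $F_1$ vanish near $t=0$ and $t=S$. Solve the Dirichlet problem
\[
\d v=(\Delta v+Vv-K\tau^2v+\dv F)\d t+F_1\d W,\qquad v=0\ \text{ near }t=0.
\]
Near $S$, the solution decays faster than every power of $1/\tau$. The weight $\varpi=\tau\theta$ satisfies $|\varpi_t|\le C\tau^2\varpi$ and $|\nabla\varpi|\le C\tau\varpi$. It\^o's formula for $\|\varpi v\|^2$ and Young's inequality give
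\[
(2K-C)\,\E\iint\theta^2\tau^4v^2\le C\,\E\iint\theta^2\tau^2(|F|^2+F_1^2).
\]
Fix $K=C$. The equation for $p-v$ has no stochastic integral, and conditioning on the fixed $\sigma$-algebra $\G$ commutes with $\partial_t-\Delta-V$. Hence $r=\E(p-v\mid\G)$ solves, almost surely,
\[
r_t-\Delta r-Vr=\E(F_0+K\tau^2v\mid\G).
\]
Apply Step 1 to $r$ and take expectations. Jensen's inequality and $\Lambda\le2\tau^4$ give the result.
\end{proof}

We now discretize. Let $t_k=kS/N$ and $\mathcal H_0=\F_0$. For $1\le k\le N$, let $\mathcal H_k$ be generated by the increments of $W$ in $[t_{k-1},t_k]$. Given arbitrary $\sigma$-algebras $\mathcal K_k\subset\mathcal H_k$, put $\G_k=\mathcal K_0\vee\dots\vee\mathcal K_k$.

For each $N$, fix a finite Borel partition of $\dom$ into cells of diameter at most $1/N$ on which $\chi$ is constant. Let $\mathcal V$ be the space of square integrable fields that equal a $\G_k$-measurable random variable on each product of $(t_k,t_{k+1})$ with a cell. The orthogonal projection $\Pi$ onto $\mathcal V$ is a conditional expectation, and it commutes with $\chi$.

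Let $|\alpha|\le a_\kappa$ and $|(B,\beta)|\le\kappa^{1/2}$. Let $q_0$ be $\F_0$-measurable, with $\|q_0\|\le1$ a.s. Define $q$, with Dirichlet conditions and $q(0-)=q_0$, by
\begin{equation}\label{adj}
\begin{aligned}
\d q&=\big(\Delta q+(V+\alpha)q-\dv(Bq)\big)\d t+\beta q\d W&&\text{on }[t_k,t_{k+1}),\\
q(t_k)&=\E\big(q(t_k-)\mid\G_k\big)&&\text{for }0\le k\le N.
\end{aligned}
\end{equation}

\begin{lemma}\label{l:obs}
Put $D=d+9$. There are $C_0=C_0(\dom,\dom_0)\ge1$ and $N=N(\kappa,\dom,\dom_0)$ such that, for all choices of the $\mathcal K_k$, of the coefficients and of $q_0$,
\begin{equation}\label{obs}
(1+|\dom|)\,\|q(S)\|_2\le e^{C_0\kappa}\|\chi\Pi q\|_1+e^{-D\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
Apply It\^o's formula to $\|q\|^r$, for $r=2$ and $r=2+4/d$. Since conditioning decreases $\E\|q\|^r$, we get
\begin{equation}\label{en}
\E\|q(t')\|^r+\E\int_t^{t'}\|q\|^{r-2}\|\nabla q\|^2\d s\le e^{C\kappa}\E\|q(t)\|^r,\qquad t\le t'.
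\end{equation}
From now on $r=2+4/d$. The Gagliardo--Nirenberg inequality $\int|q|^r\le C\|q\|^{r-2}\|\nabla q\|^2$ gives $\|q\|_r\le e^{C\kappa}$.

We claim that $\|q-\Pi q\|_2\le\eta_N$, where $\eta_N\to0$ independently of all the choices. Let $(e_i,\lambda_i)$ be the Dirichlet eigenpairs, and let $e_i^N$ be obtained by averaging $e_i$ on cells. The field equal to $\sum_{i\le n}(q(t_k),e_i)e_i^N$ on $(t_k,t_{k+1})$ belongs to $\mathcal V$. The equation gives $\E(q(t)-q(t_k),e_i)^2\le C_{i,\kappa}/N$ on that interval. By \eqref{en}, the distance from this field to $q$ is at most
\[
e^{C\kappa}\lambda_n^{-1/2}+C_{n,\kappa}N^{-1/2}+e^{C\kappa}\sum_{i\le n}\|e_i-e_i^N\|.
\]
Taking first $n$ and then $N$ large proves the claim. Since $\Pi q$ is $\G_N$-measurable, $\tilde q=\E(q\mid\G_N)$ also satisfies $\|q-\tilde q\|_2\le\eta_N$.

Let $p$ be as in Lemma~\ref{l:car}, with $p(0)=q_0$ and $(F_0,F,F_1)=(\alpha q,-Bq,\beta q)$. If $\mathcal U$ is the deterministic evolution family of $\Delta+V$, then
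\[
p(t)-q(t)=\sum_{t_k\le t}\mathcal U(t,t_k)J_k,\qquad J_k=q(t_k-)-q(t_k).
\]
By independence of the increments, $\E(J_k\mid\G_N)=\E(J_k\mid\G_k)=0$. Therefore $\E(p\mid\G_N)=\tilde q$. Note that $\alpha^2+\tau^2|(B,\beta)|^2\le\Lambda/\sigma$ and $\theta^2\Lambda\le C$. For a fixed large $\sigma$, Lemma~\ref{l:car} thus gives
\[
\E\iint\theta^2\Lambda q^2\le C\|\chi q\|_2^2+C\eta_N^2.
\]
On $(S/4,3S/4)$ we have $\theta^2\Lambda\ge e^{-C\kappa}$. Hence \eqref{en} yields $\|q(S)\|_2\le e^{C\kappa}(\|\chi q\|_2+\eta_N)$. Finally, by H\"older's and Young's inequalities,
\[
\|\chi q\|_2\le\eps\|q\|_r+\eps^{-(d+2)/2}\big(\|\chi\Pi q\|_1+C\eta_N\big).
\]
Choose $\eps=e^{-C'\kappa}$ with $C'$ large, and then $N$ large.
\end{proof}

\subsection{The linear case}

The time splittings here and in the next subsection follow \cite{LR,Mil}.

\begin{proof}[Proof of Proposition~\ref{p:lin}]
Put $\kappa=1+1/T+a^{2/3}+b^2$ and $\kappa_j=(2C_0+1)\kappa(1+\frac1{2C_0})^j$. Let $T_0=T$ and $T_{j+1}=T_j-1/\kappa_j$. These times are positive, since $\sum1/\kappa_j=1/\kappa$. Let $q$ solve the equation in \eqref{adj} on $(0,T)$, with $V=0$, without conditioning, and with $q(0)\in L^2(\dom)$.

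When $\mathcal K_k=\mathcal H_k$, the conditioning in \eqref{adj} has no effect. We may therefore apply \eqref{obs} on $[T_{j+1},T_j]$ to $q/\|q(T_{j+1})\|$, with $0/0=0$, under $\P(\cdot\mid A)$ for every nonnull $A\in\F_{T_{j+1}}$. It follows that
\[
\big(\E_{T_{j+1}}\|q(T_j)\|^2\big)^{1/2}\le e^{C_0\kappa_j}\E_{T_{j+1}}\int_{T_{j+1}}^{T_j}\!\int\chi|q|+e^{-\kappa_j}\|q(T_{j+1})\|\quad\text{a.s.}
\]
Let $p'\in[1,2]$ be conjugate to $p$, and put $n_j=\|q(T_j)\|_{L^{p'}(\Omega;L^2)}$. By Jensen's inequality,
\[
n_j\le Ce^{C_0\kappa_j}\|\chi q\|_{p'}+e^{-\kappa_j}n_{j+1}.
\]
Multiply by $e^{-2C_0\kappa_j}$ and sum. Since $(n_j)$ is bounded, the sum telescopes to $n_0\le e^{C\kappa}\|\chi q\|_{p'}$.

By the Hahn--Banach theorem, the functional $\chi q\mapsto-\E(y_T,q(T))$ is represented by a progressively measurable $h$ with the stated $L^p$ bound. For this control, It\^o's formula gives $(y(0),q(0))=\E(y_T,q(T))+\E\iint\chi hq=0$ for every $q(0)$.
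\end{proof}

\subsection{The nonlinear control problem}\label{s:non}

\begin{proposition}\label{p:step}
There is $C_1\ge5$ with the following property. Assume \eqref{F1'} and \eqref{F2}, with $R=1$, on an interval of length $2/\kappa$. Let the terminal value satisfy $\|\xi\|_\infty\le m$, where $0<m\le e^{-2C_1\kappa}$. Then some control gives a solution with
\[
\|h\|_\infty+\|y\|_\infty+[Z]\le e^{C_1\kappa}m,
\]
whose value at the left endpoint is bounded by $e^{-\kappa}m$.
\end{proposition}

\begin{proof}
Translate the interval to $[-S,S]$. We use controls supported in $(0,S)$ and bounded by $M=e^{C_0\kappa}m$. If $C_1$ is large, Proposition~\ref{p:wp} applies to all of them, with $a=3\kappa^2$, $b=\kappa^{1/2}$ and $\lambda\le11\kappa^2$. The solutions satisfy
\begin{equation}\label{size}
\|y^h\|_\infty+[Z^h]\le e^{C\kappa}m.
\end{equation}

\emph{Step 1. Linearization.} With $\eps=m^2/(4\kappa^2)$, define, for $|y|\le1$,
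\[
\vartheta=\frac{f(y,z)-Vy}{a_\kappa|y|+\kappa^{1/2}|z|+|z|^2+\eps},\qquad
\alpha=\frac{\vartheta a_\kappa y}{|y|+\eps},\qquad(B,\beta)=\frac{\vartheta\kappa^{1/2}z}{|z|+\eps}.
\]
Then $|\vartheta|\le1$, $|\alpha|\le a_\kappa$, $|(B,\beta)|\le\kappa^{1/2}$, and
\begin{equation}\label{rem}
|f(y,z)-(V+\alpha)y-(B,\beta)\cdot z|\le|z|^2+m^2.
\end{equation}
The numerator and denominator of $\vartheta$ have local Lipschitz constants $O(1+|z|^2)$, and the denominator is at least $\eps+|z|^2$. So these coefficients are globally Lipschitz in $(y,z)$, uniformly in $(\omega,t,x)$.

Given two controls $h,h'$, evaluate the coefficients at $(y^h,Z^h)$. Let $(u,U)$, with $u=u^{h,h'}$, be the solution on $[0,S]$ with terminal value $\xi$ and source
\[
(V+\alpha)u+B\cdot\nabla u+\beta U+\chi h'.
\]
By \eqref{pw}, $\|u\|_\infty$ and $\|(\nabla u,U)\|_2$ are bounded uniformly in $(h,h')$. By \eqref{stab}, the coefficients depend uniformly continuously on $h$, from $L^\infty$ to $L^2$. If two pairs of controls are close in $L^\infty$, the difference of the corresponding $u$ therefore solves a linear equation with a forcing $F$ that is small in $L^1$. Apply \eqref{pw} to this bounded difference, with $\Xi$ a multiple of $|F|$, and integrate. We obtain, for each $t$,
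\begin{equation}\label{uc}
(h,h')\mapsto u^{h,h'}(t)\ \text{ is uniformly continuous from }L^\infty\times L^\infty\text{ to }L^2(\Omega\times\dom).
\end{equation}
The modulus may depend on $L$, $m$ and $\kappa$. This map also has the locality property.

\emph{Step 2. Choice of finite $\sigma$-algebras.} Fix $N$ as in Lemma~\ref{l:obs}, and let $\eta>0$. We claim that there are finite $\mathcal K_k$ such that, with $\mathcal B=\{h\in\mathcal V:\|h\|_\infty\le M\}$,
\begin{equation}\label{meas}
\big\|u^{h,h'}(t_k)-\E(u^{h,h'}(t_k)\mid\G_k)\big\|_2\le\eta\qquad(h,h'\in\mathcal B,\ 0\le k\le N).
\end{equation}
Let $\mathcal H_k^n$ be finite $\sigma$-algebras increasing to $\mathcal H_k$ up to null sets. We take $\mathcal K_k=\mathcal H_k^{n_k}$, and we choose $n_N\le n_{N-1}\le\dots\le n_0$ in this order.

Suppose that $n_j$ has been chosen for all $j>k$. Consider the pairs of controls on $(t_k,S)$, bounded by $M$, that equal $\mathcal K_{k+1}\vee\dots\vee\mathcal K_j$-measurable variables on each product of $(t_j,t_{j+1})$ with a cell. For $j=k$ these variables are constants, and for $k=N$ there is only the empty pair. Such pairs form a compact finite-dimensional set $\mathcal C_k$, which does not depend on $n_0,\dots,n_k$.

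Let $c_1,\dots,c_I$ be a $\delta$-net of $\mathcal C_k$, where $\delta$ corresponds to the error $\eta/2$ in \eqref{uc}. Choose $n_k$, at least as large as the previous choices, so that each $u^{c_i}(t_k)$ is within $\eta/(2I)$ of an $\mathcal H_0^{n_k}\vee\dots\vee\mathcal H_k^{n_k}$-measurable field $v_i$. Whatever the remaining choices are, the $v_i$ will be $\G_k$-measurable.

Now let $h,h'\in\mathcal B$. On each atom of $\G_k$, the restriction of $(h,h')$ to $(t_k,S)$ coincides with an element of $\mathcal C_k$. This restriction is thus within $\delta$ of $\sum\mathbf 1_{A_i}c_i$, for some $\G_k$-measurable partition $(A_i)$. By \eqref{uc} and locality, $u^{h,h'}(t_k)$ is within $\eta$ of $\sum\mathbf 1_{A_i}v_i$. This proves \eqref{meas}.

\emph{Step 3. The fixed point.} For $h\in\mathcal B$, let
\[
\mathcal T(h)=\{h'\in\mathcal B:\ \E\|u^{h,h'}(0)\|\le2me^{-D\kappa}\}.
\]
These sets are convex, and $\mathcal T$ has closed graph by \eqref{uc}. To show that they are nonempty, take $q_0$ and $q$ as in \eqref{adj}, with the coefficients given by $h$. Apply It\^o's formula to $(u,q)$ on each $[t_k,t_{k+1})$. By \eqref{meas} and \eqref{en}, each jump satisfies
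\[
|\E(u(t_k),J_k)|=\big|\E\big(u(t_k)-\E(u(t_k)\mid\G_k),\,q(t_k-)\big)\big|\le\eta e^{C\kappa}.
\]
We fix $\eta$ by $(N+1)\eta e^{C\kappa}=me^{-D\kappa}$. Then
\[
\E(u^{h,h'}(0),q_0)\le m|\dom|^{1/2}\|q(S)\|_2+\E\iint\chi h'\,\Pi q+me^{-D\kappa}.
\]
For $h'=-M\sign\Pi q\in\mathcal B$, the right-hand side is at most $2me^{-D\kappa}$ by \eqref{obs}. Thus no $q_0$ strictly separates the compact convex set $\{u^{h,h'}(0):h'\in\mathcal B\}$ from the closed ball of radius $2me^{-D\kappa}$ in $L^1_{\F_0}(\Omega;L^2(\dom))$. Hence $\mathcal T(h)\ne\emptyset$. Kakutani's theorem in the finite-dimensional set $\mathcal B$ gives $h\in\mathcal T(h)$.

The bounded field $w=y^h-u^{h,h}$ vanishes at $S$. By \eqref{rem}, it solves the linear equation with a forcing $|F|\le|Z^h|^2+m^2$. Taking $\Xi=2|wF|$ in \eqref{pw} and using \eqref{size}, we get
\[
\|w\|_\infty\le2e^{11\kappa}([Z^h]^2+m^2)\le e^{C\kappa}m^2\le me^{-D\kappa},
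\]
provided $C_1$ is large. Therefore $\E\|y^h(0)\|\le3me^{-D\kappa}$.

\emph{Step 4. An almost sure bound.} Steps 2 and 3 apply under $\P(\cdot\mid A)$ for every nonnull $A\in\F_0$, with the same $M$. By Markov's inequality, some control achieves $\|y^h(0)\|\le6me^{-D\kappa}$ on an $\F_0$-measurable subset of $A$ of at least half its measure. Start with $A=\Omega$, repeat on the remaining set, and glue the controls by locality. The bound then holds almost surely. Finally, \eqref{pw} on $[-S,0]$ gives
\[
\|y(-S)\|_\infty\le e^{11\kappa/2}(4\pi S)^{-d/4}\,6me^{-D\kappa}\le e^{-\kappa}m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Replacing $f$ by $R^{-1}f(Ry,Rz)$, we may take $R=1$. We may also assume $y_T\ne0$. Set
\[
\kappa_j=(4C_1+2)\kappa\Big(1+\frac1{2C_1}\Big)^j,\qquad m_j=\|y_T\|_\infty e^{-2C_1(\kappa_j-\kappa_0)},\qquad C_*=2C_1(4C_1+2).
\]
Then $m_j\le e^{-2C_1\kappa_j}$, $m_{j+1}=e^{-\kappa_j}m_j$ and $\sum2/\kappa_j=1/\kappa\le T$. Apply Proposition~\ref{p:step} on consecutive intervals of lengths $2/\kappa_j$, going backwards from $T$. On the $j$-th interval,
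\[
\|h\|_\infty+\|y\|_\infty+[Z]\le\|y_T\|_\infty e^{C_*\kappa-C_1\kappa_j}\le e^{-C_1\kappa_j}\le1/100.
\]
The numbers $e^{-C_1\kappa_j}$ are summable. So the concatenated $Z$ is square integrable, the source is integrable, and $y(t)\to0$ uniformly as $t\downarrow T-1/\kappa$. Since $f(0,0)=0$, extending $(y,Y,h)$ by zero gives the required solution. Uniqueness follows as in Proposition~\ref{p:wp}.
\end{proof}

\begin{rmk}\label{r:gen}
The proof uses only \eqref{F1'} and \eqref{F2}, and it applies on every time interval of length at least $1/\kappa$.
\end{rmk}

\begin{proof}[Proof of Corollaries~\ref{c:loc} and~\ref{c:glob}]
In the first case, $|f|\le K(|y|+|z|+|z|^2)$. Theorem~\ref{t:main} applies with $R=1/K$ and $\kappa=K^2+1/T$.

In the second case, let $\eps\le1$ and $\ell_R=\log(1+R)$. For $|y|\le R$ we have $\ell\le\ell_R+\log(1+|z|/R)$. Since $\log^{3/2}(1+x)\le x$ and $\log^{1/2}(1+x)\le1+x$,
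\[
|f|\le(C_\eps+2\eps\ell_R^{3/2})|y|+(C_\eps+3+\eps\ell_R^{1/2})|z|+|z|^2/R.
\]
Thus \eqref{F1} holds with $\kappa=C_\eps'+1/T+4\eps^{2/3}\ell_R$. Fix $\eps$ with $4C_*\eps^{2/3}<1$. Then $Re^{-C_*\kappa}\to\infty$ as $R\to\infty$.
\end{proof}

\subsection{Odd nonlinearities}

Both proofs use a large auxiliary trajectory, in the spirit of the return method \cite{Cor}. The role of positivity below the growth $s\log^2s$ was shown in \cite{LB}. Mixing two controls is the familiar idea behind relaxed controls. Here the averaging is done by the conditional expectation in \eqref{mild}.

\begin{proof}[Proof of Theorem~\ref{t:odd}]
We fix a large constant $A=A(\dom,\dom_0)\ge2$ below, and then take $\kappa$ large. Put $S=A/\kappa<T/2$ and $E=e^{2A\kappa+1}$. By hypothesis,
\[
\mu:=1+\sup_{|s|\le E}|sg''(s)|=o(\kappa),\qquad M:=\sup_{|s|\le E}|g'(s)|=o(\kappa^2).
\]
Also $|g'(s)-g(s)/s|=|s^{-1}\int_0^srg''(r)\d r|\le\mu$ for $0<|s|\le E$. All states below remain in $[-E,E]$, so we may replace $g$ by its $C^1$ affine extension outside this interval.

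\emph{Step 1. A large positive trajectory.} Let $U$ solve the deterministic Dirichlet problem
\[
U_t=\Delta U+g(U)+\kappa^2\chi U\quad\text{on }(0,S),
\]
where $U(0)$ is the first eigenfunction, with maximum one. Then $U\in C^1([0,S];L^2)$ and $0<U\le e^{2\kappa^2t}$ in $\dom$. Moreover $|U_t(0)|\le2\kappa^2U(0)$.

The functions $U_t$ and $U$ solve linear heat equations whose potentials differ by at most $\mu$. By comparison, $|U_t|\le2\kappa^2e^{\mu S}U\le6\kappa^2U$. Hence $|\Delta U|\le8\kappa^2U$. The elliptic Harnack inequality and the interior gradient estimate, on balls of radius $\min(1/\kappa,\rho)$, give
\begin{equation}\label{log}
|\partial_t\log U|\le6\kappa^2,\qquad|\nabla\log U|\le C_d(\kappa+1/\rho).
\end{equation}
Testing the equation with the first Dirichlet eigenfunction of $\dom_1$ shows that $\sup_{\dom_1}U(t)\ge ce^{\kappa^2t/2}$. Integrate \eqref{log} along paths of bounded length that approach $\partial\dom$ along normals. With $C=C(\dom,\dom_0)$, this gives
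\[
U(t,x)\ge e^{A\kappa/4-C\kappa}\qquad\text{for }t\ge S/2,\ \rho(x)\ge\kappa^{-2}.
\]
Put $R=e^{A\kappa/8}$. Fix $A$ so that this lower bound is at least $2R$ and $Re^{-C_*\kappa}\ge e^\kappa$.

\emph{Step 2. Reaching this trajectory.} For $\rho(x)<1/\kappa$, let $\pi x$ be the point at distance $1/\kappa$ from $\partial\dom$ on the normal through $x$. Let $\pi x=x$ otherwise. The map $\pi$ is Lipschitz uniformly in $\kappa$. By \eqref{log}, $V(t,x)=g'(U(t,\pi x))$ satisfies
\[
|V|\le M,\qquad|\nabla V|\le C\mu\kappa,\qquad|V_t|\le6\mu\kappa^2,
\]
so \eqref{V} holds. Let $t\ge S/2$ and $|s|\le R$. Where $\rho\ge\kappa^{-2}$, we have $|s|\le U/2$, and \eqref{log} gives $|g'(U+s)-V|\le C\mu\log\kappa\le\kappa^{3/2}$. Elsewhere, $|g'(U+s)-V|\le2M\le\kappa^2$. In both cases,
\begin{equation}\label{fit}
|g(U+s)-g(U)-Vs|\le a_\kappa|s|.
\end{equation}

Write $y(t)=U(T-t)+w(t)$ and $h(t)=\kappa^2U(T-t)+\tilde h(t)$. Then $w$ has source $g(U+w)-g(U)+\beta Y+\chi\tilde h$. Take $\tilde h=0$ on $(T-S/2,T)$. On this interval, \eqref{pw} gives $\|w\|_\infty\le e^{o(\kappa)}\le e^\kappa$. By \eqref{fit}, Remark~\ref{r:gen} applies on $(T-S,T-S/2)$ and steers $w$ to zero.

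We have found a bounded control $h^+$ for which $y(t_*)=U(S)$, where $t_*=T-S$. Apply the same construction to $-y_T$ and change signs. By oddness, this gives a control $h^-$ for which $y(t_*)=-U(S)$.

\emph{Step 3. A random choice.} Let $\varsigma=\sign(W(t_*)-W(t_*-\delta))$. Use $h^\pm$ on $\{\varsigma=\pm1\}$ after $t_*$, and no control on $(t_*-\delta,t_*)$. Then $y(t_*)=\varsigma U(S)$, so $\E_{t_*-\delta}\,y(t_*)=0$. For small $\delta$, \eqref{pw} gives $|y|\le E$ and $[Z]\le2E$ on $[t_*-\delta,t_*]$. By \eqref{mild},
\[
\|y(t_*-\delta)\|_\infty\le\|g(y)+\beta Y\|_*\le ME\delta+2E\|\beta\|_\infty\sqrt\delta.
\]
For small $\delta$, Corollary~\ref{c:loc} on $(0,t_*-\delta)$ completes the proof. Its radius is uniform in $\delta$, because $t_*-\delta\ge T/2$.
\end{proof}

We turn to Theorem~\ref{t:KO}. Since $sg(s)\ge0$, truncation of $g$ and \eqref{pw} give a unique bounded solution for all bounded data and controls. We use the following comparison principle. Let $\mathcal D$ be $\dom$ or a ball in $\dom$, and let $v$ be deterministic, with $v_t$ and $\nabla^2v$ locally bounded. Suppose that, on $(t_*,T)\times\mathcal D$,
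\begin{equation}\label{sub}
\mathcal Lv:=-v_t-\Delta v+a|v|+b|\nabla v|+g(v)\le\chi h,\qquad v(T)\le y_T,\qquad (v-y)^+\in H^1_0(\mathcal D).
\end{equation}
Then $v\le y$ there. Indeed, $g$ is nondecreasing, so the source of $w=v-y$ is at most $aw+b|(\nabla w,Y)|$ on $\{w>0\}$. It\^o's formula for $\int_{\mathcal D}(w^+)^2$ and Gr\"onwall's lemma give $w^+=0$.

\begin{proof}[Proof of Theorem~\ref{t:KO}: sufficiency]
If $g(s)/s$ is bounded, Corollary~\ref{c:glob} applies. Assume then that $g(s)/s\to\infty$. Fix $m\ge\|y_T\|_\infty$ with $g(m)\ge am$, and put $t_*=T/2$.

\emph{Step 1. Large controls produce large states.} For $K>0$, let $\Theta\in C^1$ vanish on $(-\infty,0]$ and solve
\[
\Theta''=K(1+\Theta+\Theta'+g(\Theta))
\]
to the right of zero. Then $\Theta(r)\ge Kr^2/2$ for $r\ge0$. Multiplying by $\Theta'$ and integrating gives $\frac12\Theta'^2\le K(\Theta+\Theta^2+\Theta\Theta'+\Gamma(\Theta))$. Hence $\Theta'\le C(1+\sqrt{\Gamma(\Theta)})$, and $\Theta$ is globally defined by \eqref{KO}.

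Fix a smooth function $\ell\ge0$ that vanishes on $[t_*,3T/4]$ and has $\ell(T)=\max\psi$. Put $v=\Theta(\psi(x)-\ell(t))-m$. Then $v=-m$ at $t=T$ and on $\partial\dom$. Almost everywhere on $\{\psi\le\ell\}$, $\mathcal Lv=am-g(m)\le0$. On $\{\psi>\ell\}$ outside $\dom_0$,
\[
\mathcal Lv\le-c\Theta''+C\Theta'+a\Theta+am+g(\Theta)\le0
\]
for large $K$, since $c>0$ and $C$ do not depend on $K$. In $\dom_0$, $\mathcal Lv$ is bounded above by a constant $H$.

Let $y^\pm$ be the solutions on $[t_*,T]$ with datum $y_T$ and controls $\pm H$. By oddness and \eqref{sub}, both $y^+$ and $-y^-$ are at least $v$. In particular, they are at least $K\eta^2/2-m$ on $[t_*,3T/4]\times\{\psi\ge\eta\}$, for every $\eta>0$.

\emph{Step 2. The two states are nearly opposite.} The sum $w=y^++y^-$ solves the uncontrolled linear equation with $\alpha$ replaced by $\alpha-\gamma$, where $\gamma\ge0$ is the difference quotient of $g$ between $y^+$ and $-y^-$. For $s>s'>0$ we have $g(s)-g(s')\ge(s-s')g(s')/s'$.

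Given $\mu>0$, use Hardy's inequality to choose $\eta$ such that $\mu\int_{\{\psi<\eta\}}\phi^2\le\|\nabla\phi\|^2$ for all $\phi\in H_0^1$. Then take $K$ so large that $\gamma w^2\ge\mu w^2$ on $[t_*,3T/4]\times\{\psi\ge\eta\}$. The drift of $\|w\|^2$ is at least $\|\nabla w\|^2+2\int\gamma w^2-\lambda\|w\|^2$. Therefore
\[
\|w(t_*)\|^2\le4m^2|\dom|e^{\lambda T-\mu T/4}\quad\text{a.s.}
\]
Given $\eps>0$, we can thus fix $H$ so that $\|w(t_*)\|\le\eps$ a.s.

\emph{Step 3. A random choice.} For $\delta<T/8$, let $\varsigma_\delta=\sign(W(t_*)-W(t_*-\delta))$ and $h_\delta=\varsigma_\delta H\mathbf 1_{(t_*,T)}$. The corresponding solution satisfies
\[
y_\delta(t_*)=\tfrac12w(t_*)+\varsigma_\delta X,\qquad X=\tfrac12(y^+-y^-)(t_*).
\]
By left continuity of the Brownian filtration,
\[
\|\E_{t_*-\delta}(\varsigma_\delta X)\|_2\le\|X-\E_{t_*-\delta}X\|_2\to0\qquad(\delta\to0).
\]
By \eqref{pw}, the sources of $y_\delta$ are bounded in $L^2$ uniformly in $\delta$. So \eqref{mild} gives $\|y_\delta(t_*-\delta)\|\le\eps+r_\delta$, with $\E r_\delta^2\to0$. Another application of \eqref{pw} yields
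\[
\|y_\delta(T/4)\|_{L^\infty(\dom)}^2\le C(T,\lambda,d)\,(\eps^2+\E_{T/4}r_\delta^2).
\]
Take $\delta_n\to0$ such that $\E_{T/4}r_{\delta_n}^2\to0$ a.s. Let $n$ be the first index at which this variable is at most $\eps^2$. Since $n$ is $\F_{T/4}$-measurable, $h_{\delta_n}$ is an adapted control bounded by $H$. By locality it gives $\|y(T/4)\|_\infty^2\le2C(T,\lambda,d)\eps^2$. For small $\eps$, Corollary~\ref{c:loc} on $(0,T/4)$ completes the proof.
\end{proof}

\section{On the optimality of the growth conditions}\label{s:opt}

The converse in Theorem~\ref{t:KO} rests on the classical barrier of Keller and Osserman.

\begin{proof}[Proof of Theorem~\ref{t:KO}: necessity]
Suppose that the integral in \eqref{KO} is finite. Then $g(s)/s\to\infty$. Take a ball $\mathcal D\Subset\dom\setminus\overline{\dom_0}$, with centre $x_0$ and radius $r_0$. For $r<r_0$ close to $r_0$, define $\Theta(r)$ by $\int_{\Theta(r)}^\infty\Gamma^{-1/2}=r_0-r$. As $r\to r_0$,
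\[
\Theta\to\infty,\qquad\Theta''=g(\Theta)/2,\qquad\Theta'\le\sqrt{\Theta g(\Theta)}=o(g(\Theta)).
\]
Choose $\Psi\in C^2(\mathcal D)$ with $\Psi\ge-1=\Psi(x_0)$ and $\Psi=\Theta(|x-x_0|)$ near $\partial\mathcal D$. The function $\Delta\Psi+b|\nabla\Psi|+a(|\Psi|+1)-g(\Psi)$ tends to $-\infty$ at $\partial\mathcal D$. It is therefore bounded above by some $K>0$.

Let $T\le1/(2K)$, $y_T=1$ and $v=-\Psi-K(T-t)$. Then $\mathcal Lv\le0=\chi h$ in $\mathcal D$ and $v(T)\le y_T$. For every bounded solution, $(v-y)^+$ vanishes near $\partial\mathcal D$. By \eqref{sub}, $y(0)\ge-\Psi-\frac12>0$ near $x_0$, whatever the control.
\end{proof}

Finally, the quadratic growth in Corollary~\ref{c:loc} cannot be exceeded. We adapt the obstruction found in \cite{DHB} for backward SDEs.

\begin{proposition}\label{p:sq}
Let $f=|Y|^r$ with $r>2$. There is $A\in\F_T$ such that, for every $\eps>0$ and every bounded control, \eqref{eq} has no bounded solution with $y_T=\eps\mathbf 1_A$.
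\end{proposition}

\begin{proof}
Put $\delta_n=2^{-n}T$, $t_n=T-\delta_n$ and $A=\bigcup_{n\ge1}\{W(T)-W(t_n)\ge n\sqrt{\delta_n}\}$. Then $\P(A)\le\sum_{n\ge1}\frac12e^{-n^2/2}<1$.

Suppose that a bounded solution exists. Let $\phi\ge0$ be the first eigenfunction, with $\int\phi=1$, and set $X=(y,\phi)$ and $\zeta=(Y,\phi)$. By Jensen's inequality, for some constant $C$,
\[
X(t_n)\ge\eps\mathbf 1_A+\int_{t_n}^T(|\zeta|^r-C)\d s-\int_{t_n}^T\zeta\d W.
\]
Let $\mathbb Q_n$ be the equivalent measure under which $W$ has drift $\theta_n=2n/\sqrt{\delta_n}$ on $(t_n,T)$. Its density is square integrable, so $\int\zeta(\d W-\theta_n\d s)$ is a $\mathbb Q_n$-martingale on this interval. Moreover, $\mathbb Q_n(A\mid\F_{t_n})\ge1-e^{-n^2/2}$. With $r'=r/(r-1)<2$, we also have $|\zeta|^r-\theta_n\zeta\ge-\theta_n^{r'}$. Conditioning on $\F_{t_n}$ under $\mathbb Q_n$ gives
\[
X(t_n)\ge\eps(1-e^{-n^2/2})-(2n)^{r'}\delta_n^{1-r'/2}-C\delta_n\quad\text{a.s.}
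\]
The right-hand side tends to $\eps$, whereas $X(t_n)\to\eps\mathbf 1_A$ a.s. This contradicts $\P(A)<1$.
\end{proof}

\end{document}
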